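\documentclass[reqno,11pt]{amsart}

\usepackage[letterpaper,hmargin=1.25in,vmargin=0.9in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{mathtools,amssymb}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Csym}{C_{\mathrm{sym}}}
\newcommand{\arxiv}[1]{\href{https://arxiv.org/abs/#1}{arXiv:#1}}

\title{Haar coordinates and covering radii of difference bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lian, Wang and Xue found integer simplices in dimensions $n=2^h$ whose lattice covering radii exceed those of their difference bodies by a factor asymptotic to $\sqrt{2\pi h}$.
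We give a short proof of their theorem, including the exact values of both radii.
In Haar coordinates, one convexity inequality reduces both covering problems to measuring a single chord.
The same point of view yields integer simplices in every dimension and a larger constant in the lower bound for Dadush's symmetrization parameter.
\end{abstract}

\maketitle

\section{Introduction}

For a convex body $K$ and a full-rank lattice $\Lambda$ in $\R^n$, write
$$\mu(K,\Lambda)=\min\{t>0:tK+\Lambda=\R^n\}$$
for the covering radius. The difference body $K-K$ contains a translate of $K$, so its covering radius is at most that of $K$. The largest possible gap in dimension $n$ is Dadush's symmetrization parameter
$$\Csym(n)=\sup_{K,\Lambda}\frac{\mu(K,\Lambda)}{\mu(K-K,\Lambda)},$$
which enters the running time of an integer programming algorithm in \cite{Dad19}.

Whether $\Csym(n)$ is bounded was left open by Dadush \cite{Dad19} and by Reis and Rothvoss \cite{RR23}. Estimates for the subspace flatness constant give the upper bounds $O(\log^3n)$ \cite{RR23} and $O(\log^{3/2}n)$ \cite[Corollary~1.3]{LRR26}. Recently Lian, Wang and Xue \cite{LWX26} lowered these to $O(\log n)$ and proved that $\Csym(n)$ tends to infinity.

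The purpose of this note is to simplify the proof of their main result \cite[Theorem~1.1]{LWX26}, which we state together with their exact formulas. Throughout, $S_h$ is a sum of $h$ independent uniform signs, $y^+=\max\{y,0\}$ and $y^-=\max\{-y,0\}$.

\begin{theorem}[Lian, Wang and Xue]
\label{thm:main}
For each $h\geq0$ and $n=2^h$, some simplex $P_h\subset\R^n$ with vertices in $\Z^n$ satisfies
\begin{equation}
\label{eq:radii}
\mu(P_h,\Z^n)=\frac h2+1,
\qquad
\mu(P_h-P_h,\Z^n)=\frac12\,\E(1+S_h)^+.
\end{equation}
As $h\to\infty$, the quotient of these two numbers is asymptotic to
$$\sqrt{2\pi h}=\sqrt{\frac{2\pi}{\log2}\log n}.$$
\end{theorem}

The proof in \cite{LWX26} builds $P_h$ by a recursion. It rests on a criterion involving a unit cube with all its vertices on the boundary of a dilate of the body. The barycentric coordinates of all these vertices are found by induction, and the criterion is then checked separately for $P_h$ and for $P_h-P_h$.

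We keep the simplices and change the argument. We view $P_h$ as the set of nonnegative functions on $\{-1,1\}^h$ with mean at most one, written in the Haar basis. An even convex function of one variable is nondecreasing on $[0,\infty)$, and this fact shows that the integer translates of $rP_h-sP_h$ cover $\R^n$ exactly when one particular chord has length at least one. The two radii are the cases $s=0$ and $s=r$. The recursive construction, the boundary criterion and the computation at the vertices of the cube are no longer needed, and no result of \cite{LWX26} is used in the proof.

Both tools are known in other settings. Kunisky \cite{Kun23} obtained discrepancy lower bounds from the fact that every signed sum of the first $2^h$ Haar functions has supremum norm of order $h$. Li and Nikolov \cite[Lemma~9]{LN24} showed, by identifying a random walk, that its $L_1$ norm has order $\sqrt h$. Theorem~\ref{thm:main} can be read as a lattice form of this gap. Our convexity inequality, Lemma~\ref{lem:comparison}, is an elementary discrete version of Hajek's comparison theorem \cite{Haj85}; see also \cite[Proposition~3.1]{Pag16}. Its proof is Lindeberg's device of replacing one summand at a time.

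The description by functions also leads to two small additions to the results of \cite{LWX26}, where the other dimensions are reached through products with cubes.

\begin{proposition}
\label{prop:extensions}
\leavevmode
\begin{enumerate}
\item In every dimension $d$ there is an integer simplex $Q_d$ such that, as $d\to\infty$,
$$\frac{\mu(Q_d,\Z^d)}{\mu(Q_d-Q_d,\Z^d)}\sim\sqrt{\frac{2\pi}{\log2}\log d}.$$
\item The constant $\sqrt{2\pi/\log2}=3.01\ldots$ is not optimal for $\Csym$, since
$$\liminf_{d\to\infty}\frac{\Csym(d)}{\sqrt{\log d}}\geq\sqrt{\frac{4\pi}{\log3}}=3.38\ldots.$$
\end{enumerate}
\end{proposition}

Section~\ref{sec:haar} contains the whole proof of Theorem~\ref{thm:main}. Proposition~\ref{prop:extensions} is proved afterwards, in Section~\ref{sec:other}.

\section{The Haar simplices and their covering radii}
\label{sec:haar}

Give $\{-1,1\}^h$ the uniform probability measure, let $\eps_1,\ldots,\eps_h$ be its coordinate functions, and take $S_h=\eps_1+\cdots+\eps_h$. A real function $f$ on this set splits uniquely as $g+a_h\eps_h$, where $g$ and $a_h$ do not depend on $\eps_h$. Repeating this gives the unique expansion
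\begin{equation}
\label{eq:haar}
f=a_0+\sum_{j=1}^ha_j(\eps_1,\ldots,\eps_{j-1})\,\eps_j.
\end{equation}
The number $a_0$ and the values of the functions $a_1,\ldots,a_h$ are the Haar coefficients of $f$. There are $1+(1+2+\cdots+2^{h-1})=n$ of them, and we use them as coordinates to identify the space of functions with $\R^n$. For example, $a+S_h/2$ is the point $(a,1/2,\ldots,1/2)$.

\begin{lemma}
\label{lem:comparison}
Let $\varphi:\R\to\R$ be convex and let $f$ be given by \eqref{eq:haar}. If $|a_j|\leq1/2$ everywhere for all $j\geq1$, then
$$\E\,\varphi(f)\leq\E\,\varphi(a_0+S_h/2).$$
If $|a_j|\geq1/2$ everywhere for all $j\geq1$, then the reverse inequality holds.
\end{lemma}

\begin{proof}
Replace $a_h,a_{h-1},\ldots,a_1$ by the constant $1/2$, one at a time and in this order. Just before $a_j$ is replaced, the function is $y+a_j\eps_j$, where
$$y=a_0+\sum_{1\leq i<j}a_i\eps_i+\frac12\sum_{i>j}\eps_i.$$
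Neither $y$ nor $a_j$ depends on $\eps_j$, so the average of $\varphi(y+a_j\eps_j)$ over $\eps_j$ is
$$\frac{\varphi(y+a_j)+\varphi(y-a_j)}2.$$
This is an even convex function of $a_j$, hence a nondecreasing function of $|a_j|$. Thus no replacement lowers the expectation in the first case, and none raises it in the second.
\end{proof}

\subsection{The simplices and their difference bodies}

Put
$$P_h=\{f:f\geq0,\ \E f\leq1\}.$$
In terms of the $n$ values of $f$, this is a dilate of the standard simplex. Its vertices are $0$ and, for $\omega\in\{-1,1\}^h$, the functions
\begin{equation}
\label{eq:vertices}
2^h\mathbf 1_{\{\omega\}}=\prod_{j=1}^h(1+\omega_j\eps_j)
=1+\sum_{j=1}^h\Bigl(\omega_j\prod_{i<j}(1+\omega_i\eps_i)\Bigr)\eps_j.
\end{equation}
Their Haar coefficients are integers, so $P_h$ is an integer simplex.

We have $f=f^+-f^-$, and any representation $f=u-v$ with $u,v\geq0$ has $u\geq f^+$ and $v\geq f^-$. Hence, for all $r,s\geq0$,
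\begin{equation}
\label{eq:difference}
rP_h-sP_h=\{f:\E f^+\leq r,\ \E f^-\leq s\}.
\end{equation}

\subsection{Reduction to one chord}

The next lemma treats the simplex and its difference body together.

\begin{lemma}
\label{lem:chord}
Let $K=rP_h-sP_h$ with $r,s\geq0$. Then $K+\Z^n=\R^n$ if and only if the compact, possibly empty, interval
$$I=\{a\in\R:a+S_h/2\in K\}$$
has length at least one.
\end{lemma}

\begin{proof}
The condition on the length says that $I+\Z=\R$. In both directions we use \eqref{eq:difference}, and Lemma~\ref{lem:comparison} with $\varphi(y)=y^+$ and $\varphi(y)=y^-$.

Suppose that $I+\Z=\R$. Every point of $\R^n$ is congruent modulo $\Z^n$ to some $f$ with $a_0\in I$ and $|a_j|\leq1/2$ for $j\geq1$. Since $a_0+S_h/2\in K$, the first part of Lemma~\ref{lem:comparison} gives $f\in K$.

Suppose that $K+\Z^n=\R^n$, and let $a\in\R$. Some $f\in K$ is congruent to $(a,1/2,\ldots,1/2)$, so that $a_0\in a+\Z$ and $|a_j|\geq1/2$ for $j\geq1$. The second part of Lemma~\ref{lem:comparison} gives $a_0+S_h/2\in K$. Thus $a\in I+\Z$.
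\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Apply Lemma~\ref{lem:chord} to $K=tP_h$. The function $a+S_h/2$ has minimum $a-h/2$ and mean $a$, so $I=\{a:h/2\leq a\leq t\}$. This has length at least one exactly when $t\geq h/2+1$.

Next take $K=tP_h-tP_h$. By \eqref{eq:difference} and the symmetry of $S_h$,
$$I=\{a:\E(|a|+S_h/2)^+\leq t\}.$$
This symmetric interval has length at least one exactly when it contains $1/2$, that is, when $t\geq\frac12\E(1+S_h)^+$. Both formulas in \eqref{eq:radii} follow.

By the central limit theorem, $S_h/\sqrt h$ converges in distribution to a standard normal variable $Z$. Its second moment is one, so uniform integrability gives $\E S_h^+/\sqrt h\to\E Z^+=1/\sqrt{2\pi}$. Since $S_h^+\leq(1+S_h)^+\leq1+S_h^+$, we obtain
\[
\frac{\mu(P_h,\Z^n)}{\mu(P_h-P_h,\Z^n)}=\frac{h+2}{\E(1+S_h)^+}\sim\sqrt{2\pi h}.\qedhere
\]
\end{proof}

\begin{remark}
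The nonzero coordinates of the vertex \eqref{eq:vertices} are $a_0=1$ and $a_j(\omega_1,\ldots,\omega_{j-1})=2^{j-1}\omega_j$. Up to the order of the coordinates, $P_h$ is therefore the simplex of \cite{LWX26}, and the unit cubes that give the coverings are also the ones used there. For $r=s$, formula \eqref{eq:difference} corresponds to \cite[Lemma~2.3]{LWX26}. The second radius appears in that paper as $(1+\E|1+S_h|)/4$, which agrees with \eqref{eq:radii} because $2y^+=y+|y|$.
\end{remark}

\section{Other dimensions and a larger constant}
\label{sec:other}

The first part of Proposition~\ref{prop:extensions} comes from discarding some Haar coefficients of the last level.

\begin{proof}[Proof of Proposition~\ref{prop:extensions}(1)]
Let $2^h\leq d<2^{h+1}$. Delete $2^{h+1}-d$ of the coordinates $a_{h+1}(\omega)$, $\omega\in\{-1,1\}^h$, and let $Q_d\subset\R^d$ be the resulting projection of $P_{h+1}$. By \eqref{eq:vertices}, the vertices of $P_{h+1}$ indexed by $(\omega,1)$ and $(\omega,-1)$ differ only in the coordinate $a_{h+1}(\omega)$, so each deletion merges two vertices. Thus $Q_d$ is $d$-dimensional and is the convex hull of $d+1$ integer points.

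Deleting the remaining values of $a_{h+1}$ maps $Q_d$ onto $P_h$. A coordinate projection commutes with taking difference bodies and sends a covering by integer translates to another such covering. Each of the two radii for $Q_d$ therefore lies between the corresponding radii for $P_h$ and $P_{h+1}$. These are asymptotically equal, and the claim follows from Theorem~\ref{thm:main}.
\end{proof}

For the second part we let each variable take three values. The coefficients then lie in a plane, where we use the hexagonal lattice.

\begin{proof}[Proof of Proposition~\ref{prop:extensions}(2)]
Put $H=\{x\in\R^3:x_1+x_2+x_3=0\}$ and $L=H\cap3\Z^3$, and let $e_1,e_2,e_3$ be the standard basis. As in \eqref{eq:haar}, every real function on $\{1,2,3\}^h$ has a unique expansion
\begin{equation}
\label{eq:ternary}
f(\omega)=a_0+\sum_{j=1}^h\bigl\langle a_j(\omega_1,\ldots,\omega_{j-1}),e_{\omega_j}\bigr\rangle
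\end{equation}
with $a_0\in\R$ and with $a_1,\ldots,a_h$ taking values in $H$. For the uniform measure we have $\E f=a_0$. Let $\Lambda$ be the lattice on which $a_0\in\Z$ and the other $a_j$ take values in $L$. Let $T$ be the $3^h$-dimensional simplex $\{f:f\geq0,\ \E f\leq1\}$. Formula \eqref{eq:difference} holds for $T$ with the same proof.

If $tT+\Lambda$ is the whole space, then $tT$ contains an $f$ for which $a_1,\ldots,a_h$ take values in $(1,1,-2)+L$. The entries of such a vector sum to zero and are congruent to $1$ modulo $3$, so one of them is at most $-2$. As in the path argument of \cite{Kun23}, choose $\omega_1,\ldots,\omega_h$ in turn to select these entries. Then $0\leq f(\omega)\leq a_0-2h\leq t-2h$, so $\mu(T,\Lambda)\geq2h$.

The Voronoi cell of $L$ is the hexagon whose vertices are the permutations of $\pm(1,1,-2)$. Let $V$ be the set of functions with mean zero for which $a_1,\ldots,a_h$ take values in this hexagon. It is a product of hexagons, and the convex function $g\mapsto\E g^+$ attains its maximum on $V$ at some vertex $g_h$. Every function is congruent modulo $\Lambda$ to $a+g$ with $|a|\leq1/2$ and $g\in V$, and $\E g^-=\E g^+$. Hence
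$$\mu(T-T,\Lambda)\leq\frac12+\E g_h^+.$$

Given $\omega_1,\ldots,\omega_{j-1}$, the $j$th summand of $g_h$ in \eqref{eq:ternary} has mean $0$, variance $2$ and absolute value at most $2$. For fixed $\theta\in\R$, its conditional characteristic function at $\theta/\sqrt{2h}$ is therefore $1-\theta^2/(2h)+O(h^{-3/2})$, uniformly in $j$ and $\omega$. Averaging over $\omega_h,\ldots,\omega_1$ in turn gives
$$\E\,e^{i\theta g_h/\sqrt{2h}}=\Bigl(1-\frac{\theta^2}{2h}\Bigr)^h+O(h^{-1/2})\longrightarrow e^{-\theta^2/2}.$$
Thus $g_h/\sqrt{2h}$ converges in distribution to a standard normal variable. Its second moment is one, so $\E g_h^+\sim\sqrt{h/\pi}$, and
$$\Csym(3^h)\geq(1-o(1))\sqrt{4\pi h}.$$
Finally, $\Csym$ is nondecreasing, because taking the product of a body with a long segment, and of the lattice with $\Z$, changes neither radius \cite[Section~4]{LWX26}. Choosing $h=\lfloor\log d/\log3\rfloor$ completes the proof.
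\end{proof}

These arguments do not narrow the gap between the orders $\sqrt{\log n}$ and $\log n$. Lian, Wang and Xue conjecture that the first is the true order of $\Csym(n)$ \cite[Conjecture~4.1]{LWX26}.

\section*{Declaration of AI use}

This note, including its proofs, was written by the AI system Claude (Anthropic).

\end{document}
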